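# Sharp limits on the soliton-likeness of bright solitary matter waves in anisotropic traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how closely an attractively interacting Bose-Einstein condensate in a prolate harmonic trap of anisotropy $\kappa$ can resemble a bright soliton. We consider every nodeless solution of the three-dimensional Gross-Pitaevskii equation, at every interaction strength, and compare it with a sech profile of any width times any transverse function. We prove that the least possible distance is $c_*\kappa^{-2/3}[1+O(\kappa^{-2/3})]$, where $c_*\approx0.1913$ is obtained in closed form. The optimum is reached by the ground state at $N|a_s|/a_r\approx1.453\,\kappa^{-1/3}$. We also show that, in the soliton regime, the least relative energy error of the usual soliton ansatz is asymptotic to $0.1124\,\kappa^{-8/5}$, and that it occurs at a different interaction strength.

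## I. Introduction

Bright solitons of the one-dimensional (1D) nonlinear Schrödinger equation propagate without dispersing and survive collisions with one another [1]. Attractively interacting Bose-Einstein condensates support similar waves [2–4]. A trapped condensate, however, obeys the three-dimensional (3D) Gross-Pitaevskii equation (GPE), and it collapses above a critical atom number [5,6]. Its ground state is therefore only approximately a soliton.

Billam, Wrathmall, and Gardiner [7] asked how good this approximation can be. They compared variational and numerical solutions for anisotropies up to $\kappa=256$, and for a waveguide. They found that soliton-like ground states occupy a narrow window and require very elongated traps. Their evidence is numerical, and it gives no law for the best accuracy available at a given $\kappa$.

Corrections to the 1D limit have also been studied analytically. Virtual transverse excitations generate a quintic nonlinearity [8–10], and Tacla and Caves [11] derived the accompanying transverse deformation by formal perturbation theory. The rigorous work closest to ours concerns the waveguide. Bellazzini *et al.* [12] constructed its ground state as a local energy minimizer. Hong and Jin [13] proved that this state is unique at weak coupling, and bounded its distance to the soliton from above. Zhong [14] obtained the limiting profiles of positive solutions at both ends of the frequency range. These results do not say how close to a soliton a state in a finite trap can be.

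In this paper we answer that question, including the constant. We first expand the solution near the soliton, with error bounds that are uniform in the axial trap strength and the interaction strength. We then prove a width bound for all nodeless solutions, stable or not. It implies that any nodeless solution sufficiently close to a soliton is the quasi-1D ground state. Together these steps give the law $c_*\kappa^{-2/3}$ of Eq. (22). The same expansion gives the law $\kappa^{-8/5}$ of Eq. (25) for the energy error used in Ref. [7].

Section II defines the system and the measure of deformation. Section III treats the quasi-1D limit. Section IV treats general nodeless states, derives the two laws, and compares them with Ref. [7]. Section V concludes. All decimal values below are evaluations of closed-form expressions.

## II. System overview

We take $N$ atoms of mass $m$ and scattering length $a_s<0$, in a trap with radial frequency $\omega_r$ and axial frequency $\omega_x=\omega_r/\kappa$, where $1\le\kappa<\infty$. Let $a_r=(\hbar/m\omega_r)^{1/2}$, and let $\rho\in\mathbb R^2$ be the transverse position. In units $\hbar=m=\omega_r=1$ the stationary GPE is

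$$
(H-g\psi^2)\psi=\lambda\psi,\qquad H=-\tfrac12\nabla^2+\tfrac12\left(\omega^2x^2+|\rho|^2\right),\tag{1}
$$

where

$$
\omega=1/\kappa,\qquad g=2\pi\sqrt\varepsilon,\qquad \varepsilon=(2N|a_s|/a_r)^2 .
$$

A *nodeless state* is a positive solution of finite energy with $\|\psi\|=1$. Unmarked norms are $L^2$ norms. By elliptic regularity, nodeless states are smooth and rapidly decreasing together with their derivatives. We make no assumption about their stability.

Let $\phi_\ell(x)=\operatorname{sech}(x/2\ell)/(2\sqrt\ell)$ and $\phi=\phi_1$. We define the *deformation* of $\psi$ by

$$
D(\psi)=\inf_{\ell>0,\ \chi\in L^2(\mathbb R^2)}\|\psi-\phi_\ell(x)\chi(\rho)\| .\tag{2}
$$

Thus $1-D^2$ is the best fidelity between $\psi$ and a sech profile times an arbitrary transverse state. Restricting $\chi$ to multiples of centered isotropic Gaussians gives the soliton ansatz of Ref. [7], and a deformation $D_G\ge D$. Both measures are unchanged by norm-preserving rescalings of $x$ and $\rho$.

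We seek $\delta(\kappa)$, the infimum of $D$ over all $\varepsilon>0$ and all nodeless states at anisotropy $\kappa$. We define $\delta_G(\kappa)$ from $D_G$ in the same way.

## III. Quasi-1D limit

### A. Rescaling to soliton units

Put $\psi=\varepsilon^{1/4}u(\sqrt\varepsilon\,x,\rho)$ and $\lambda=1+\varepsilon\mu$. Equation (1) becomes

$$
\left[\varepsilon^{-1}h-\tfrac12\partial_x^2+\tfrac12\gamma^2x^2-2\pi u^2\right]u=\mu u,\qquad \gamma=\frac1{\kappa\varepsilon},\tag{3}
$$

where $h=-\frac12\nabla_\rho^2+\frac12|\rho|^2-1\ge0$. Here $\gamma$ is the dimensionless trap frequency of Ref. [7], and $\varepsilon$ is the reciprocal of the parameter $\Gamma$ used there. The energy per particle in soliton units is $E_{\rm 3D}=\varepsilon^{-1}+E$, with

$$
E[u]=\varepsilon^{-1}\langle u,hu\rangle+\tfrac12\|\partial_xu\|^2+\tfrac12\gamma^2\|xu\|^2-\pi\!\int\! |u|^4 .\tag{4}
$$

Let $\chi_n$ be the normalized radial eigenfunctions of $h$, so that $h\chi_n=2n\chi_n$. Let $P$ project onto $\chi_0$, and put $Q=1-P$. On the range of $Q$ we have $h\ge1$.

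The ideal soliton is $\Phi=\phi\chi_0$, with $\mu=-1/8$. The small parameter is

$$
t=\varepsilon+\gamma^2 .
$$

The constants implied by $O(\cdot)$ and $\lesssim$ never depend on $\varepsilon$ or $\gamma$.

### B. Linear response

Define

$$
\mathcal L=\varepsilon^{-1}h+M+\tfrac12\gamma^2x^2,\qquad M=-\tfrac12\partial_x^2+\tfrac18-6\pi\Phi^2,
$$

$$
\|v\|_*^2=\|v\|^2+\|\partial_xv\|^2+\gamma^2\|xv\|^2+\varepsilon^{-1}\langle v,hv\rangle .\tag{5}
$$

For $\varepsilon\le1$ this norm controls the $H^1$ norm, and hence the $L^4$ norm. Its dual norm $\|\cdot\|_{*'}$ is therefore controlled by either the $L^2$ or the $L^{4/3}$ norm.

The operator $M$ compressed to the mode $\chi_0$ is $L_1=-\frac12\partial_x^2+\frac18-3\phi^2$. The kernel of $L_1$ is spanned by the odd function $\phi'$, and $L_1(\phi+x\phi')=-\phi/4$ [15].

For small $t$, every real $v$ that is even in $x$ and every real number $\eta$ satisfy

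$$
\|v\|_*+|\eta|\lesssim\|\mathcal Lv-\eta\Phi\|_{*'}+|\langle\Phi,v\rangle| .\tag{6}
$$

To prove this, suppose that along some sequence $t\to0$ the left side equals one and the right side tends to zero. Since $\|Qv\|^2\le\varepsilon$, a subsequence of $v$ converges weakly in $H^1$ to $a(x)\chi_0$, with $a$ even. We may assume that $\eta\to\eta_0$.

Testing against $\chi_0$ times compactly supported functions of $x$ gives $L_1a=\eta_0\phi$. Hence $a=-4\eta_0(\phi+x\phi')$. The condition $\langle\phi,a\rangle=0$ then gives $\eta_0=0$ and $a=0$. Because $\Phi$ decays, $\int\Phi^2v^2\to0$, and so

$$
\tfrac18\|v\|_*^2\le\langle v,\mathcal Lv\rangle+6\pi\!\int\!\Phi^2v^2\to0 .
$$

This is a contradiction.

### C. Asymptotic solution

Write $u=\Phi+v$ and $\mu=-\frac18+\eta$. We call a real, normalized, finite-energy solution of Eq. (3) *local* if it is even in $x$ and satisfies

$$
t\le t_0,\qquad n:=\|v\|+\|v\|_4+|\eta|\le n_0 .
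$$

Here $n_0$ and $t_0$ are small absolute constants. We will decrease $t_0$ when needed.

Since $2\pi P\Phi^3=\phi^3\chi_0$, Eq. (3) and the normalization read

$$
\mathcal Lv-\eta\Phi=-J+\eta v+2\pi(3\Phi v^2+v^3),\qquad \langle\Phi,v\rangle=-\tfrac12\|v\|^2,\tag{7}
$$

with $J=\frac12\gamma^2x^2\Phi-2\pi Q\Phi^3$.

There is at most one local solution for given $\varepsilon$ and $\gamma$. Indeed, subtract Eq. (7) for two of them and apply Eq. (6). The difference is then bounded by $O(n_0)$ times itself, so it vanishes.

We now construct the corrections. The transverse one, known from Ref. [11], is

$$
W=2\pi h^{-1}Q\Phi^3=\phi^3\theta(\rho),\qquad \theta=\sum_{j\ge1}\frac{\chi_j}{2^{j+1}j}.\tag{8}
$$

Put $\nu=\ln(4/3)$. Appendix A gives $6\pi P\Phi^2W=\frac32\nu\phi^5\chi_0$, which is the quintic term of Refs. [8–11].

The axial corrections are the even functions orthogonal to $\phi$ that solve

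$$
L_1f_1=\tfrac32\nu\phi^5-\tfrac{\nu}{12}\phi,\qquad L_1f_2=-\tfrac12x^2\phi-\tfrac{\pi^2}{6}\phi .\tag{9}
$$

The first is $f_1=\nu(\phi^3/2+\phi/12+x\phi'/3)$, and the second is given in Appendix B. Set

$$
v_1=\varepsilon(W+f_1\chi_0)+\gamma^2f_2\chi_0,\qquad v_2=-\varepsilon h^{-1}QMv_1,\qquad \eta_1=-\frac{\nu\varepsilon}{12}-\frac{\pi^2\gamma^2}{6}.\tag{10}
$$

These functions are rapidly decreasing and orthogonal to $\Phi$. In every Schwartz seminorm, $v_1=O(t)$ and $v_2=O(\varepsilon t)$.

Equation (9) gives $PMv_1=\eta_1\Phi-\frac12\gamma^2x^2\Phi$. Also $\varepsilon^{-1}hv_1=2\pi Q\Phi^3$ and $\varepsilon^{-1}hv_2=-QMv_1$. Therefore, in $L^2$,

$$
\mathcal L(v_1+v_2)-\eta_1\Phi=-J+O(t^2).
$$

Subtract this from Eq. (7), and apply Eq. (6) to $R=v-v_1-v_2$. Hölder's inequality gives $\|R\|_*+|\eta-\eta_1|\lesssim t^2+n^2$. It follows that $n\lesssim t+n^2$, and hence that $n\lesssim t$. Every local solution thus satisfies

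$$
u=\Phi+v_1+v_2+R,\qquad \|R\|_*+|\eta-\eta_1|=O(t^2).\tag{11}
$$

### D. Analysis of the deformation

In Eq. (2) we need only consider products that are at least as close to $u$ as $\Phi$ is. These lie within $O(t)$ of $\Phi$. The distance from $\Phi$ to the products of width $\ell$ is $(1-\langle\phi,\phi_\ell\rangle^2)^{1/2}$. It vanishes only at $\ell=1$, does so linearly, and tends to one as $\ell\to0$ or $\infty$. Hence the relevant products have $|\ell-1|+\|\chi-\chi_0\|=O(t)$.

On this set the family of products agrees with its tangent space at $\Phi$ up to $O(t^2)$. That space is spanned by $(\phi/2+x\phi')\chi_0$ and all functions $\phi\chi$. By Eq. (11), $D$ equals the norm of the component of $v_1$ orthogonal to it, up to $O(t^2)$.

The term $\varepsilon W$ contributes to $D^2$ the amount

$$
\varepsilon^2\|\theta\|^2\left[\int\phi^6-\left(\int\phi^4\right)^2\right]=\frac{\mathrm{Li}_2(1/4)}{720}\,\varepsilon^2,
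$$

in agreement with the second Schmidt coefficient of Ref. [11]. Adding the axial contributions from Appendix B gives

$$
D=\left(A\varepsilon^2+2B\varepsilon\gamma^2+C\gamma^4\right)^{1/2}+O(t^2).\tag{12}
$$

The coefficients are

$$
\begin{aligned}
A&=\frac{\mathrm{Li}_2(1/4)}{720}+\nu^2\left[\frac1{720}-\frac1{64(\pi^2+3)}\right]\approx3.86205\times10^{-4},\\
B&=-\nu\left[\frac{6\Omega}{\pi^2+3}-\frac{5\pi^2}{72}\right]\approx-0.026894,\\
C&=128\left[K_2-\frac{\pi^4}{1152}-\frac{18\Omega^2}{\pi^2+3}\right]\approx78.414,
\end{aligned}\tag{13}
$$

where

$$
\begin{aligned}
\Omega&=\frac{11\pi^2}{144}+\frac{7\pi^4}{2160}+\frac{\zeta(3)}2\approx1.670634,\\
K_2&=\frac{5\pi^2}{48}+\frac{31\pi^4}{2160}+\frac{31\pi^6}{72576}+\left(\frac58+\frac{\pi^2}{24}\right)\zeta(3)+\frac{\zeta(5)}2\approx4.600806 .
\end{aligned}\tag{14}
$$

Since $AC>B^2$, the deformation is bounded above and below by constant multiples of $t$ once $t_0$ is small.

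For $D_G$ the only tangent direction in the range of $Q$ is $\phi\chi_1$. The transverse contribution is then $\varepsilon^2[\mathrm{Li}_2(1/4)/120-1/576]$. Equation (12) holds for $D_G$ with $A$ replaced by

$$
A_G=A+\frac{\mathrm{Li}_2(1/4)}{144}-\frac1{576}\approx5.08793\times10^{-4}.
$$

### E. Analysis of the energy

Expanding $E[u]+\|u\|^2/8$ about $\Phi$ gives

$$
E[u]=E[\Phi]+2\langle J,v\rangle+\langle v,\mathcal Lv\rangle+O(t^3).
$$

Pairing Eq. (7) with $v$ gives $\langle v,\mathcal Lv\rangle=-\langle J,v\rangle+O(t^3)$. Hence $E[u]=E[\Phi]+\langle J,v\rangle+O(t^3)$.

We evaluate $\langle J,v\rangle$ using Eq. (11). The term $v_2$ contributes $O(\varepsilon t)$. Since $\|QR\|\le\varepsilon^{1/2}\|R\|_*$, the remainder contributes $O(\gamma^2t^2+\varepsilon^{1/2}t^2)=O(\varepsilon t+t^3)$. Finally,

$$
\langle J,v_1\rangle=-\frac{\nu\varepsilon}{60}+\tfrac12\gamma^4\langle x^2\phi,f_2\rangle+O(\varepsilon\gamma^2).
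$$

With the last inner product from Appendix B, we obtain

$$
E=-\frac1{24}-\frac{\nu\varepsilon}{60}+\frac{\pi^2\gamma^2}6-\left[4\pi^2+24\zeta(3)+\frac{2\pi^4}{15}\right]\gamma^4+O(\varepsilon t+t^3).\tag{15}
$$

## IV. Nodeless states in 3D

### A. Symmetry and width

We return to Eq. (1), with arbitrary $\varepsilon$ and $\kappa$. Denote the coordinates by $x_j$ and the trap frequencies by $\omega_j=\omega,1,1$. Let $\lambda_0=\frac12\sum_j\omega_j$ and $\Lambda=\lambda_0-\lambda$. Pairing Eq. (1) with the oscillator ground state shows that $\Lambda>0$. Define $L_+=H-\lambda-3g\psi^2$.

Every nodeless state is even in $x_j$ and nonincreasing in $|x_j|$. We recall the moving-plane argument [16]. For $\xi>0$, let $\psi^\xi$ be the reflection of $\psi$ in the plane $x_j=\xi$. On $x_j>\xi$ the difference $d=\psi-\psi^\xi$ satisfies

$$
\left[H-\lambda-g\left(\psi^2+\psi\psi^\xi+(\psi^\xi)^2\right)\right]d=2\omega_j^2\xi(\xi-x_j)\psi^\xi<0 .
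$$

Pairing with the positive part $d_+$ gives $\langle d_+,L_+d_+\rangle\le0$. The potential in $L_+$ is bounded below, and it exceeds one outside some ball. By the Sobolev inequality, $d_+$ must therefore vanish whenever the set $\{d>0\}$ meets this ball in a sufficiently small volume.

This is the case for large $\xi$. If $d\le0$ for some $\xi$, the strict inequality above excludes interior zeros of $d$, so the volume is also small for nearby $\xi$. The set of $\xi>0$ for which $d\le0$ is thus nonempty, open and closed, and so it is all of $(0,\infty)$. Letting $\xi\to0$ and reversing $x_j$ proves the claim.

It follows that $L_+$ is positive on functions that are odd in $x_j$. Differentiating Eq. (1) gives the identity behind the dipole mode,

$$
L_+(-\partial_j\psi)=\omega_j^2x_j\psi .
$$

On the half-space $x_j>0$, the function $-\partial_j\psi$ is nonnegative and vanishes on the boundary, while the right side is positive. Pairing with the lowest Dirichlet eigenfunction of $L_+$ there shows that its eigenvalue is positive.

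Now put $X_j=\int x_j^2\psi^2$ and $I_j=g\int x_j^2\psi^4$. Equation (1) implies $(H-\lambda-g\psi^2)x_j\psi=-\partial_j\psi$, and so

$$
\langle x_j\psi,(H-\lambda)x_j\psi\rangle=\tfrac12+I_j .
$$

Since $H\ge\lambda_0+\omega_j$ on odd functions, $(\Lambda+\omega_j)X_j\le\frac12+I_j$. For the odd function $f=x_j\psi+\partial_j\psi/\omega_j$, the same identities give

$$
0\le\langle f,L_+f\rangle=1-2I_j-2\omega_jX_j .
$$

Eliminating $I_j$ yields the width bound

$$
X_j\le\frac1{p_j},\qquad p_j=2\omega_j+\Lambda .\tag{16}
$$

Let $I=g\int\psi^4$. The virial identities are $\|\partial_j\psi\|^2=\omega_j^2X_j+I/2$. Combined with $\lambda=\langle\psi,H\psi\rangle-I$, they give $\lambda=\sum_j\omega_j^2X_j-I/4$. By Eq. (16), $\omega_j^2X_j\le\omega_j/2$. Hence

$$
I\le4\Lambda,\qquad \|\partial_j\psi\|^2\le2p_j,\qquad \langle\psi,(H-\lambda_0)\psi\rangle\le3\Lambda .\tag{17}
$$

Suppose that each $x_j$ is measured in units of $p_j^{-1/2}$. By Eqs. (16) and (17), all nodeless states then have uniformly bounded gradients and second moments, for all traps and all interaction strengths. They therefore form a precompact set in $L^2\cap L^4$.

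### B. Ground state

The energy (4) is unbounded below, so the ground state must be defined as a local minimizer, as in Refs. [12,13]. For $t\le t_0$, we minimize $E$ over normalized $u$ with $\|\partial_xu\|^2\le1/\varepsilon$. This restricts the axial kinetic energy per particle to at most $\hbar\omega_r/2$.

The Gagliardo-Nirenberg inequality, optimized over axial rescalings, gives

$$
\int|u|^4\lesssim\|\partial_xu\|\,\|\nabla_\rho u\|^2\lesssim\|\partial_xu\|\left(1+\langle u,hu\rangle\right).
$$

For small $\varepsilon$, admissible functions therefore satisfy

$$
E[u]\ge\frac{\langle u,hu\rangle}{2\varepsilon}+\tfrac12\|\partial_xu\|^2+\tfrac12\gamma^2\|xu\|^2-O(\|\partial_xu\|).
$$

The function $\Phi$ is admissible, and $E[\Phi]=-1/24+\pi^2\gamma^2/6<-1/48$. Minimizing sequences are thus uniformly bounded in $\|\cdot\|_*$. Compactness for $\gamma>0$ gives a nonnegative minimizer, for which the extra constraint is inactive. By the maximum principle it is a nodeless state, which we call the ground state.

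Its eigenvalue obeys $\mu\le E<-1/48$, so Eq. (16) gives $\|xu\|^2\le48$ in soliton units. As $t\to0$, subsequences therefore converge in $L^2\cap L^4$ to $a(x)\chi_0$, where $a$ is even, nonnegative and normalized. Moreover,

$$
\tfrac12\|a'\|^2-\tfrac12\int a^4\le-\tfrac1{24}.
$$

The minimum of this 1D energy is $-1/24$, and its only minimizers are $\phi$ up to translation and phase [17]. Hence $u\to\Phi$, $E\to-1/24$, and $\mu=E-\pi\int u^4\to-1/8$.

After decreasing $t_0$, the ground state is thus the unique local solution, and Eqs. (11), (12) and (15) apply to it.

### C. Exclusion of other soliton-like states

Take any sequence of nodeless states with $D\to0$, and with no restriction on $\kappa$ or $\varepsilon$. We pass to subsequences freely. Write $p_x=2\omega+\Lambda$, $p_r=2+\Lambda$ and $w=\omega/p_x\le\frac12$.

Let $U$ be the normalized state after the rescaling of Sec. IV A. It converges in $L^2\cap L^4$ to a normalized $H^1$ function with $D=0$. Since $\phi_\ell$ tends weakly to zero as $\ell\to0$ or $\infty$, the infimum in Eq. (2) is attained for this limit. The limit is therefore $\phi_\ell\chi$, with $\chi\in H^1(\mathbb R^2)$ nonzero.

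Dividing Eq. (1) by $p_r$ gives

$$
a\left(-\tfrac12\partial_x^2+\tfrac12w^2x^2\right)U+\left(-\tfrac12\nabla_\rho^2+\frac{|\rho|^2}{2p_r^2}\right)U-bU^3=\frac\lambda{p_r}U .\tag{18}
$$

Here $a=p_x/p_r\le1$ and $|\lambda|/p_r\le1$. Also $b\int U^4=I/p_r\le4$, and $\int U^4$ has a positive limit. We may therefore assume that all coefficients converge, and Eq. (18) passes to the limit in the sense of distributions.

We now use

$$
-\tfrac12\phi_\ell''=\frac{\phi_\ell^3}{\ell}-\frac{\phi_\ell}{8\ell^2},
$$

together with the linear independence of $\phi_\ell$, $x^2\phi_\ell$ and $\phi_\ell^3$. The coefficient of $\phi_\ell^3$ gives $a\chi/\ell=b\chi^3$ in the limit. If $b>0$, then $\chi$ takes at most two values, which is impossible for a nonzero function in $H^1(\mathbb R^2)$. Hence $b\to0$ and $a\to0$. It follows that $\Lambda\to0$, $\omega\to0$ and $p_r\to2$.

Since $p_r\to2$, we may undo the transverse rescaling without losing convergence. By Eq. (17), $\langle U,hU\rangle\le3\Lambda\to0$, so now $U\to\phi_\ell\chi_0$. Project Eq. (1) onto $\chi_0$ and divide by $p_x$. With $\bar U=\int\chi_0U\,d^2\rho$, the result is

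$$
\left(-\tfrac12\partial_x^2+\tfrac12w^2x^2\right)\bar U-2\pi\left(\frac{\varepsilon}{p_x}\right)^{1/2}\!\int\chi_0U^3\,d^2\rho=\left(\tfrac52w-1\right)\bar U .\tag{19}
$$

The nonlinear coefficient is again bounded, because its product with $\int U^4$ equals $I/p_x\le4$. Passing to the limit and comparing coefficients gives

$$
w\to0,\qquad \ell^2=\tfrac18,\qquad p_x/\varepsilon\to\tfrac18 .
$$

Consequently $\varepsilon\to0$, $\gamma=wp_x/\varepsilon\to0$, $\mu\to-1/8$, and $u\to\Phi$ in $L^2\cap L^4$. The states are eventually local. We have proved the following.

*There is an absolute constant $D_0>0$ such that every nodeless state with $D\le D_0$, at any anisotropy and any interaction strength, has $t\le t_0$ and is the ground state.*

### D. Least deformation at fixed anisotropy

The two small parameters are linked by $\varepsilon^2\gamma^2=\kappa^{-2}$. Writing $\varepsilon=\tau\kappa^{-2/3}$ turns the quadratic form in Eq. (12) into $\kappa^{-4/3}\mathcal F(\tau)$, where

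$$
\mathcal F(\tau)=A\tau^2+\frac{2B}{\tau}+\frac C{\tau^4}.\tag{20}
$$

This function diverges at $0$ and $\infty$. Its only critical point solves $A\tau^6-B\tau^3-2C=0$, and is

$$
\tau_*=\left[\frac{B+\sqrt{B^2+8AC}}{2A}\right]^{1/3}\approx8.450 .\tag{21}
$$

Put $c_*=\mathcal F(\tau_*)^{1/2}$. For large $\kappa$, the ground state at $\tau=\tau_*$ has $D=c_*\kappa^{-2/3}+O(\kappa^{-4/3})$.

By Sec. IV C, any nodeless state with a smaller deformation is also a ground state with $t\le t_0$. It has $t\lesssim D\lesssim\kappa^{-2/3}$, so Eq. (12) gives $D\ge c_*\kappa^{-2/3}-O(\kappa^{-4/3})$. This proves our main result.

*As $\kappa\to\infty$, the least deformation over all interaction strengths and all nodeless states is*

$$
\boxed{\ \delta(\kappa)=c_*\,\kappa^{-2/3}\left[1+O(\kappa^{-2/3})\right],\qquad c_*\approx0.1913 .\ }\tag{22}
$$

*Any states with $D/\delta(\kappa)\to1$ are eventually ground states, and they satisfy*

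$$
\kappa^{1/3}\,\frac{N|a_s|}{a_r}\to\frac{\sqrt{\tau_*}}{2}\approx1.453 .
$$

The same statements hold for $\delta_G$, with $A_G$ in place of $A$. The two constants are then $0.2120$ and $1.422$.

The exponent also gives a lower bound at every anisotropy. If $D\le D_0$, then $D\gtrsim t\ge(\varepsilon^2\gamma^2)^{1/3}=\kappa^{-2/3}$. Otherwise $D>D_0\ge D_0\kappa^{-2/3}$. Hence $\delta(\kappa)\gtrsim\kappa^{-2/3}$ for all $\kappa\ge1$.

### E. Comparison to the variational solution

Minimizing the soliton-ansatz energy of Ref. [7] over its radial width leaves

$$
\frac1{24\ell^2}+\frac{\pi^2\gamma^2\ell^2}6+\frac1\varepsilon\left(1-\frac\varepsilon{6\ell}\right)^{1/2}.
$$

After $1/\varepsilon$ is subtracted, this is analytic near $(\ell,\varepsilon,\gamma^2)=(1,0,0)$, where its second derivative in $\ell$ is $1/12$. Its local minimum is therefore

$$
H_S=\frac1\varepsilon-\frac1{24}-\frac\varepsilon{288}+\frac{\pi^2\gamma^2}6-\frac{2\pi^4}3\gamma^4+O(\varepsilon t+t^3).\tag{23}
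$$

We subtract the true energy, Eq. (15), and use $\varepsilon t+t^3\lesssim t(\varepsilon+\gamma^4)$. The relative error studied in Ref. [7] is then

$$
\Delta=\frac{H_S-E_{\rm 3D}}{E_{\rm 3D}}=\varepsilon\left(\alpha\varepsilon+\beta\gamma^4\right)[1+O(t)],\tag{24}
$$

where

$$
\alpha=\frac{\ln(4/3)}{60}-\frac1{288}\approx1.32248\times10^{-3},\qquad \beta=4\pi^2+24\zeta(3)-\frac{8\pi^4}{15}\approx16.376 .
$$

At fixed $\kappa$, the leading factor is $\alpha\varepsilon^2+\beta\kappa^{-4}\varepsilon^{-3}$. It is least at $\varepsilon^5=3\beta/(2\alpha\kappa^4)$, where $t$ is of order $\kappa^{-2/5}$. For small $t_0$ the factor $1+O(t)$ lies between $1/2$ and $2$, so only $\varepsilon$ of this order can compete. Thus, over the soliton regime $t\le t_0$,

$$
\Delta_{\min}=\frac{5\alpha}3\left(\frac{3\beta}{2\alpha}\right)^{2/5}\kappa^{-8/5}\left[1+O(\kappa^{-2/5})\right].\tag{25}
$$

The prefactor is approximately $0.1124$, and the minimum occurs at $N|a_s|/a_r\approx1.336\,\kappa^{-2/5}$.

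Reference [7] compares this minimum with the background error in the trap-dominated limit, which is $(\pi/6-1/2)/(\kappa+1/2)$. The ratio of the two is asymptotic to $4.76\,\kappa^{-3/5}$. At $\kappa=256$ the leading term predicts a reduction by a factor of about six. This is consistent with the drop of roughly one order of magnitude found numerically in that work.

### F. Discussion

The exponent $2/3$ results from two competing deformations. Interactions couple the axial and transverse motion at order $\varepsilon$, and the axial trap changes the profile at order $(\kappa\varepsilon)^{-2}$. The sign $B<0$ shows that their axial parts partly cancel. The transverse part cannot be cancelled, and no choice of radial ansatz removes it. The optimal atom number is a vanishing fraction, of order $\kappa^{-1/3}$, of the collapse value $N|a_s|/a_r\approx0.68$ for elongated traps [5,6].

Equations (22) and (25) show that the energy error is a poor guide to shape in 3D. The energy weights transverse deformations by the large factor $1/\varepsilon$, so it selects a different atom number. To leading order, a deformation $D=10^{-3}$ becomes available at $\kappa\approx2.6\times10^3$. Lowering $\Delta$ four orders of magnitude below its background, the benchmark of Ref. [7], requires $\kappa\approx6\times10^7$.

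The estimates of Sec. III also hold at $\gamma=0$. They therefore apply to the waveguide minimizers of Ref. [13], which are even and converge to the soliton. In our notation, the $H^1$ distance to the soliton is bounded there by $O(\varepsilon^{1/2})$. Equation (11) improves this to the exact order $\varepsilon$ and identifies the leading term.

Our remainder constants, and the thresholds $t_0$ and $D_0$, are not explicit. The numbers quoted for particular values of $\kappa$ are thus leading-order estimates and not certified bounds. All results are within mean-field theory, and we make no claim about states with nodes or vortices.

## V. Conclusions

We have found the sharp asymptotic limit on how soliton-like a nodeless state of a trapped attractive condensate can be. The least distance to a sech profile times an arbitrary transverse function is asymptotic to $c_*\kappa^{-2/3}$, with $c_*$ given by Eqs. (13), (14), (20) and (21). No other interaction strength, nodeless branch of solutions, or radial ansatz improves on it. This turns the restriction observed numerically in Ref. [7] into a proved law and identifies the optimal atom number. It would be interesting to find the corresponding law for anharmonic axial traps, where the dipole identity behind Eq. (16) is no longer available.

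## Appendix A: Useful integrals

The soliton satisfies

$$
\int\phi^4=\frac16,\qquad\int\phi^6=\frac1{30},\qquad\int x^2\phi^2=\frac{\pi^2}3 .
$$

It also obeys $L_1\phi=-2\phi^3$ and $L_1\phi^3=3\phi^5-\phi^3$. Together with $L_1(\phi+x\phi')=-\phi/4$, these verify the expression for $f_1$.

The radial modes are $\chi_j=\pi^{-1/2}\mathrm L_j(|\rho|^2)e^{-|\rho|^2/2}$, where $\mathrm L_j$ is a Laguerre polynomial. The identity $\int_0^\infty\mathrm L_j(y)e^{-2y}dy=2^{-j-1}$ gives $2\pi\langle\chi_j,\chi_0^3\rangle=2^{-j}$. This proves Eq. (8), and gives

$$
2\pi\langle\chi_0^3,\theta\rangle=\sum_{j\ge1}\frac{4^{-j}}{2j}=\frac\nu2,\qquad \|\theta\|^2=\frac{\mathrm{Li}_2(1/4)}4,\qquad \langle\phi\chi_1,W\rangle=\frac1{24}.
$$

## Appendix B: Solution of the axial response problem

Put $x=2s$, $S=\operatorname{sech}s$, $T=\tanh s$ and $(f,k)=\int fk\,ds$. Then $\phi=S/2$ and $L_1=\mathcal K/8$, where $\mathcal K=-\partial_s^2+1-6S^2$. On even functions $\mathcal K$ is invertible, and its inverse preserves rapid decrease. We need

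$$
K_1=(s^2S,\mathcal K^{-1}s^2S),\qquad K_2=(s^2S,\mathcal K^{-2}s^2S),\qquad K_3=(s^2S,\mathcal K^{-2}S).
$$

The operator $\mathcal K$ is of Pöschl-Teller type [18]. Its only even bound state is $S^2$, with eigenvalue $-3$. Its continuum states have eigenvalue $p=1+q^2$ and are

$$
[2\pi p(p+3)]^{-1/2}(-\partial_s+2T)(-\partial_s+T)e^{iqs}.
$$

Define $\hat f=\int e^{-iqs}(\partial_s+T)(\partial_s+2T)f\,ds$. For real even $f$ and $k$, completeness gives

$$
(f,\mathcal K^{-j}k)=\frac{3\,(S^2,f)(S^2,k)}{4(-3)^j}+\frac1{2\pi}\int\frac{\hat f\,\hat k\,dq}{p^{j+1}(p+3)} .\tag{B1}
$$

The differential operator in the definition of $\hat f$ maps $S$ to $S^3$, and maps $s^2S$ to $2S-2sS'+s^2S^3$. Set $q=iz$, so that $p=1-z^2$, and let $c(z)=\pi/\cos(\pi z/2)$. Then

$$
\hat S=\tfrac12pc,\qquad \widehat{s^2S}=3c+\tfrac12pc'' .
$$

We shift the contour in Eq. (B1) to $\operatorname{Im}q=2n$, with integer $n\to\infty$. For each $K_j$ the shifted integral tends to zero. For both functions above, $\hat f=3(S^2,f)$ at $z=2$, so the pole there cancels the bound-state term.

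Let $[\![\,\cdot\,]\!]$ denote the sum of the residues at $z=1,3,5,\dots$, and let $r=1/(4-z^2)$. We obtain

$$
\begin{aligned}
K_j&=-[\![\,r\left(9c^2p^{-j-1}+3cc''p^{-j}+\tfrac14c''^2p^{1-j}\right)]\!],\qquad j=1,2,\\
K_3&=-[\![\,r\left(\tfrac32c^2p^{-2}+\tfrac14cc''p^{-1}\right)]\!].
\end{aligned}\tag{B2}
$$

At every odd integer $n$, with $y=z-n$, the Laurent expansions are

$$
\begin{aligned}
c^2&=4y^{-2}+\frac{\pi^2}3+\frac{\pi^4}{60}y^2+\cdots,\\
cc''&=8y^{-4}+\frac{\pi^2}3y^{-2}+\frac{7\pi^4}{180}+\cdots,\\
c''^2&=16y^{-6}+\frac{7\pi^4}{60}y^{-2}+\frac{31\pi^6}{3024}+\cdots.
\end{aligned}
$$

Let $\Xi=\sum_k a_ky^k$ be any of these three, and put $R_j=(z-1)^{-j}+(-z-1)^{-j}$. The residue sums for $r$, $R_1$ and $R_3$ telescope, while that for $R_2$ gives zeta values:

$$
[\![r\Xi]\!]=\tfrac12\sum_{k<0}a_k,\qquad [\![R_1\Xi]\!]=a_0,\qquad [\![R_3\Xi]\!]=a_2,
$$

$$
[\![R_2\Xi]\!]=-\sum_{k=2,4,6}\frac{k\,a_{-k}\,\zeta(k+1)}{2^k}.
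$$

The partial fractions

$$
\frac1p=-\frac{R_1}2,\qquad\frac1{p^2}=\frac{R_2-R_1}4,\qquad\frac1{p^3}=-\frac{R_3}8+\frac{3(R_2-R_1)}{16}
$$

then give the following values.

| $\Xi$ | $[\![r\Xi]\!]$ | $[\![\Xi/p]\!]$ | $[\![\Xi/p^2]\!]$ | $[\![\Xi/p^3]\!]$ |
|---|---|---|---|---|
| $c^2$ | $2$ | $-\frac{\pi^2}6$ | $-\frac{\pi^2}{12}-\frac{\zeta(3)}2$ | $-\frac{\pi^2}{16}-\frac{3\zeta(3)}8-\frac{\pi^4}{480}$ |
| $cc''$ | $4+\frac{\pi^2}6$ | $-\frac{7\pi^4}{360}$ | $-\frac{7\pi^4}{720}-\frac{\pi^2\zeta(3)}{24}-\frac{\zeta(5)}2$ | |
| $c''^2$ | $8+\frac{7\pi^4}{120}$ | $-\frac{31\pi^6}{6048}$ | | |

Repeated use of $r/p=(1/p-r)/3$ in Eq. (B2) yields $K_2$ as in Eq. (14), and

$$
K_1=\frac{\pi^2}4+\frac{3\zeta(3)}2+\frac{7\pi^4}{1440},\qquad K_3=\frac{\pi^2}{36}+\frac{\zeta(3)}4+\frac{7\pi^4}{4320}.
$$

Now let $G=\mathcal K^{-1}(s^2S)$ and $Z=S-sST$. We have $\mathcal KZ=-2S$, $\mathcal KS=-4S^3$, $(S,Z)=1$ and $(s^2S,Z)=-\pi^2/12$. Hence

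$$
(G,S)=\frac{\pi^2}{24},\qquad (G,S^3)=-\frac{\pi^2}{24},\qquad (G,Z)=-2K_3,\qquad (G,G)=K_2 .
$$

The second equation in (9) is solved by $f_2=-8G+\pi^2Z/3$, which is orthogonal to $\phi$. Therefore

$$
\tfrac12\langle x^2\phi,f_2\rangle=-16K_1-\frac{\pi^4}{18},
$$

which is the coefficient of $\gamma^4$ in Eq. (15).

The axial tangent space of Sec. III D has the orthogonal basis $S$ and $Y=Z-S/2$. The required inner products are

$$
(S,S)=2,\qquad (Y,Y)=\frac{\pi^2+3}{18},\qquad (G,Y)=-2K_3-\frac{\pi^2}{48}=-\Omega,
$$

$$
(S^3,S)=\frac43,\qquad (S^3,Y)=\frac13,\qquad (S^3,S^3)=\frac{16}{15}.
$$

Modulo this tangent space, $f_1=\nu S^3/16$ and $f_2=-8G$. Recalling that $dx=2\,ds$, the inner product of the orthogonal components of two functions $f$ and $k$ is

$$
2\left[(f,k)-\tfrac12(f,S)(k,S)-\frac{18\,(f,Y)(k,Y)}{\pi^2+3}\right].
$$

The pairs $(f_1,f_1)$, $(f_1,f_2)$ and $(f_2,f_2)$ give, respectively, the $\nu^2$ term of $A$, the coefficient $B$, and the coefficient $C$ in Eq. (13).
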